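\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\av}[1]{\left[#1\right]_\xi}

\begin{document}

\title{\large{\bf Negative probabilities, charged continua\\ and a unitary unHiggs mechanism}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a weakly coupled Higgs field with a continuous mass is
compatible with unitarity. The familiar cancellation in $WW$ scattering is not
enough. For a minimally gauged scalar whose K\"all\'en--Lehmann spectral
function is anything other than a single pole, we construct a gauge invariant
state of negative norm. In the unHiggs model such states appear at twice the
continuum threshold. Allowing arbitrary couplings and arbitrary additional
matter, we then prove that the number of distinct masses of a charged scalar in
its Gaussian limit is bounded by a smeared $e^+e^-$ cross-section. The bound is
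optimal up to a constant, and shows that the continuum must be neutral if this
cross-section is to stay finite. For one ordinary doublet, bounded $WW$
amplitudes require a Higgs spectral function of unit weight and finite mean.
Every such function with a gap arises from a model whose regularized bosonic
sector has positive norms at any coupling.
\end{abstract}

\newpage

A Higgs field whose mass is spread over a continuum was proposed by Stancato
and Terning \cite{ST} as an unparticle \cite{Georgi} version of electroweak
symmetry breaking. After the discovery of the 125 GeV boson the idea returned as
the quantum critical Higgs \cite{QCH}, and Higgs continua are still being studied
for the LHC \cite{Paganis}. Calmet, Deshpande, He and Hsu \cite{CDHH} described
the unHiggs by a spectral function and argued that it preserves unitarity, for
any scaling dimension, if the spectrum ends not far above 1 TeV. Their Lagrangian
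contains infinitely many charged fields, which have to be discarded by hand, and
the explicit test of unitarity in both \cite{ST} and \cite{CDHH} is tree level
$WW$ scattering. In this letter we ask whether the probabilities in such theories
are positive. We show that they are not when a charged continuum is minimally
gauged. We then prove that no other coupling and no additional matter can repair
this while the continuum becomes free and the $e^+e^-$ cross-section stays
finite. These two results single out the consistent form of the mechanism, in
which the continuum is neutral. The formulas of \cite{CDHH} then hold with no
states discarded and with no upper end to the spectrum.

We begin with a complex scalar $\phi$ of unit charge under a U(1) symmetry. Its
Euclidean propagator is
\begin{equation}\label{KL}
\frac{1}{K(z)}=\int_0^\infty\frac{d\Omega(\rho)}{z+\rho},\qquad z=p_E^2,
\end{equation}
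where $\Omega$ is any nonzero positive measure for which the integral converges.
An unparticle of dimension $1<d<2$ and threshold $m_0$ has
$K=(z+m_0^2)^{2-d}$. Minimal gauging, as in \cite{CMT,ST}, means the action
$\int d^4x\,\phi^\dagger K(-D^2)\phi$. To lowest order in the gauge coupling, the
correlators of the current $J_\mu$ are generated by
$\Gamma[A]={\rm Tr}\log K(-D^2)$. Our first result concerns the hermitian, gauge
invariant operator
\begin{equation}\label{O}
{\cal O}=\epsilon^{\mu\nu\alpha\beta}\,\partial_\mu J_\nu\,\partial_\alpha J_\beta .
\end{equation}
{\it The spectral function of ${\cal O}$ is nowhere positive, and it vanishes
identically only if $\Omega$ is a single pole. Every other choice of $\Omega$
gives states of negative norm.}

To see this, note that $K$ is positive for $z>0$ and maps the upper half plane
into itself. It therefore has the exponential representation \cite{AD}
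\begin{equation}\label{exp}
\log\frac{K(z)}{K(z_0)}=\int_0^\infty d\rho~\xi(\rho)
\left(\frac{1}{z_0+\rho}-\frac{1}{z+\rho}\right),
\end{equation}
where $z_0>0$, and $\xi(\rho)=\pi^{-1}\arg K(-\rho+i0)$ lies between 0 and 1. For
a function $F$ of the squared mass define
\begin{equation}
\av{F}=-\int_0^\infty d\rho~\xi(\rho)\,\partial_\rho F(\rho).
\end{equation}
An ordinary particle has $\xi=\theta(\rho-m^2)$, and then $\av{F}=F(m^2)$ if $F$
vanishes at infinity. Let $\Gamma_\rho={\rm Tr}\log(-D^2+\rho)$ be the effective
action of an ordinary scalar. Setting $z=-D^2$ in Eq.~(\ref{exp}), with a
regulator that makes $-D^2$ a positive matrix, and taking the trace gives
\begin{equation}\label{rule}
\Gamma[A]-\Gamma[0]=\av{\,\Gamma_\rho[A]-\Gamma_\rho[0]\,}.
\end{equation}
Thus every {\it connected} current correlator is obtained by applying
$\av{\,\cdot\,}$ to that of a free scalar. This extends the factor $2-d$ found in
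\cite{CMT} to all spectral functions. At separated Euclidean points no regulator
is needed, since the $\rho$ derivative of a free correlator is at most
logarithmic at $\rho=0$ and falls exponentially in $\sqrt\rho$.

Now place the two factors in Eq.~(\ref{O}) at points $x$ and $y$. For a free
scalar their product is proportional to
\begin{equation}\label{split}
\epsilon^{\mu\nu\alpha\beta}\,\partial_\mu\phi^\dagger(x)\,\partial_\nu\phi(x)\,
\partial_\alpha\phi^\dagger(y)\,\partial_\beta\phi(y).
\end{equation}
A propagator joining $x$ to $y$ carries two derivatives, is symmetric in their
indices, and vanishes against $\epsilon$. All remaining graphs are regular as
$y\to x$. By Eq.~(\ref{rule}), ${\cal O}$ is then defined for every $\Omega$ as a
plain limit, with no subtraction. At $y=x$ the expression (\ref{split}) is zero,
because $\partial_\mu\phi^\dagger\partial_\alpha\phi^\dagger$ is symmetric. So
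for one free scalar the connected and disconnected parts of
$\langle{\cal O}{\cal O}\rangle$ cancel. Write the disconnected part as
$2\,\Pi_\rho\circ\Pi_\rho$, where $\Pi_\rho$ is the two-point function of
$\partial_\mu J_\nu$ and $\circ$ denotes contraction with the two $\epsilon$
tensors. The connected part is minus this, and for general $\Omega$ we obtain
\begin{equation}\label{OO}
\langle{\cal O}(x){\cal O}(0)\rangle
=2\av{\Pi}\circ\av{\Pi}-2\av{\Pi\circ\Pi}.
\end{equation}

Only two-point functions appear here, so the continuation to Minkowski space is
immediate. Any conserved current has
\begin{equation}\label{JJ}
\langle J^\mu(x)J^\nu(0)\rangle=\int\frac{d^4k}{(2\pi)^3}\,e^{-ikx}\,
(k^\mu k^\nu-g^{\mu\nu}k^2)\,\frac{R(k^2)}{12\pi^2},
\end{equation}
with $k$ in the forward cone. For the electromagnetic current, $R$ is the usual
ratio of the $e^+e^-$ annihilation cross-section to that for muon pairs. A free
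scalar has $R=r_k(\rho)/4$, where $r_k(\rho)=(1-4\rho/k^2)^{3/2}$ for
$4\rho<k^2$ and $r_k(\rho)=0$ otherwise. Only the $g^{\mu\nu}$ terms survive in
Eq.~(\ref{OO}), and contracting the $\epsilon$ tensors gives
\begin{eqnarray}
\langle{\cal O}(x){\cal O}(0)\rangle&=&\int\frac{d^4k\,d^4l}{(2\pi)^6}\,
e^{-i(k+l)x}\,\frac{k^2l^2\left((k\cdot l)^2-k^2l^2\right)}{(24\pi^2)^2}\,E(k,l),
\label{spec}\\
E(k,l)&=&\av{r_k}\av{r_l}-\av{r_kr_l}.\nonumber
\end{eqnarray}
The factor multiplying $E$ is positive for non-parallel timelike $k$ and $l$. In
$\av{r_kr_l}$ use the product rule and write the undifferentiated factor as
$r(\rho_1)=-\int_{\rho_1}^\infty r'(\rho_2)\,d\rho_2$. In $\av{r_k}\av{r_l}$
order the two integration variables. The result is
\begin{equation}\label{sign}
E=-\int_{\rho_1<\rho_2}\!\! d\rho_1d\rho_2~\xi(\rho_1)\big(1-\xi(\rho_2)\big)
\big(r_k'(\rho_1)r_l'(\rho_2)+r_l'(\rho_1)r_k'(\rho_2)\big).
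\end{equation}
Since $0\le\xi\le1$ and $r'\le0$, we have $E\le0$.

It remains to see when $E$ vanishes. The function $\xi$ is not zero, as $K$ is
not constant. Let $m_1^2$ be the lower end of its support. If $\xi=1$ almost
everywhere above $m_1^2$, Eq.~(\ref{exp}) gives $K\propto z+m_1^2$ and $E=0$.
Otherwise let $m_2^2$ be the essential infimum of the $\rho>m_1^2$ at which
$\xi<1$. The product $\xi(\rho_1)(1-\xi(\rho_2))$ is then nonzero on a set of
pairs $\rho_1<\rho_2$ of positive measure in every neighborhood of
$(m_1^2,m_2^2)$. Hence $E<0$ whenever $k^2>4m_1^2$ and $l^2>4m_2^2$, and the
spectral function of ${\cal O}$ is strictly negative for
\begin{equation}\label{onset}
\sqrt s>2(m_1+m_2).
\end{equation}
This proves the first result.

For the unparticle $\xi=(2-d)\,\theta(\rho-m_0^2)$ and
$E=-(2-d)(d-1)\,r_k(m_0^2)\,r_l(m_0^2)$. This is the factor $n(n-1)$ for
$n=2-d$ scalars. The idea of exposing a fractional number of fields by
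antisymmetrization comes from the O($n$) model \cite{MZ,BR}; Eq.~(\ref{sign})
makes it work for every spectral function. Liao \cite{Liao} found earlier that
the pair production rate computed with unparticle phase space is singular and
disagrees with the optical theorem. That argument depends on a choice of final
states, and leaves open the use of the model inside loops. Ours needs no final
states and excludes that use too. The failure cannot be seen in the vacuum
polarization, where $R=\av{r_k}/4$ lies between 0 and $1/4$.

Minimal coupling is not the only way to gauge a nonlocal action
\cite{Ilderton}, and an underlying theory may contain further charged states. We
therefore drop the action altogether. Consider a sequence of theories labeled by
$N$, which may be a number of colors or an inverse coupling, with the U(1) gauge
coupling switched off. We assume that each satisfies the Wightman axioms, in
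particular positivity and commutativity at spacelike separation. Each contains a
hermitian conserved current $J^\mu$ and a scalar $\phi$ of unit charge. This
means that $J^0$, averaged in time and integrated over a large enough ball, has
commutator $-\phi$ with $\phi$ in any given bounded region. Finally, as
$N\to\infty$ the smeared two- and four-point functions of $\phi$ and
$\phi^\dagger$ tend to those given by Wick's theorem with
\begin{equation}\label{G}
\langle\phi(x)\phi^\dagger(y)\rangle=\langle\phi^\dagger(x)\phi(y)\rangle
=G(x,y)=\int d\Omega(\rho)\,G_\rho(x,y)
\end{equation}
and $\langle\phi\phi\rangle=0$, where $G_\rho$ is the free Wightman function.
Nothing is assumed about other fields or about the form of $J^\mu$. Let $n(M)$ be
the number of points of the support of $\Omega$ below $M^2$. Our second result is
that {\it there are a universal constant $C$ and a universal bounded function
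$a$, falling faster than any power, such that for all $M$}
\begin{equation}\label{bound}
n(M)\le C\,\liminf_{N\to\infty}\int_0^\infty\frac{ds}{M^2}~a(s/M^2)\,R_N(s).
\end{equation}
If there is any continuum below $M^2$, the right side must be infinite.

The idea of the proof is that a charge confined to one fixed ball acts on every
mass component of $\phi$ separately, so that each component adds to its vacuum
fluctuation. Set $M=1$. Fix a real smooth $\alpha(t)$ of unit integral supported
in $|t|<1$, and let $a(s)=\sup_{\omega^2\ge s}|\tilde\alpha(\omega)|^2$. Let
${\cal R}$ be the lower limit in Eq.~(\ref{bound}). We may assume that it is
finite, and pass to a subsequence that attains it. For real smooth $b({\bf x})$
of compact support put
\begin{equation}
Q_b=\int d^4x~\alpha(x^0)\,b({\bf x})\,J^0(x).
\end{equation}
Using $d^4k=ds\,d^3k/2k^0$ and $k^0\ge|{\bf k}|$ in Eq.~(\ref{JJ}), we find
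\begin{equation}\label{QQ}
\limsup_{N\to\infty}\,\langle Q_b^2\rangle\le c(b)\,{\cal R},\qquad
c(b)=\frac{1}{24\pi^2}\int\frac{d^3k}{(2\pi)^3}\,|{\bf k}|\,|\tilde b({\bf k})|^2 .
\end{equation}
Suppose that $b$ equals a constant $\beta$ on the ball of radius $L+1$ about a
point ${\bf c}$. By locality its values outside this ball do not affect
commutators with fields in the double cone $|y^0|+|{\bf y}-{\bf c}|<L$. In that
double cone, therefore,
\begin{equation}\label{ward}
[Q_b,\phi(y)]=-\beta\,\phi(y),\qquad[Q_b,\phi^\dagger(y)]=\beta\,\phi^\dagger(y).
\end{equation}

For Schwartz functions $f$ and $g$ define
\begin{eqnarray}
T_b(f,g)&=&\lim_{N\to\infty}\big\langle[Q_b,\phi(f)\phi^\dagger(g)]\big\rangle,
\label{T}\\
\|f\|^2&=&\int d\Omega(\rho)\int\frac{d^4p}{(2\pi)^3}\,\delta(p^2-\rho)\,|\tilde f(p)|^2 .
\nonumber
\end{eqnarray}
The sequence in Eq.~(\ref{T}) is bounded by the Schwarz inequality. We take a
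Banach limit, which always exists and preserves linear relations and bounds. Let
$B$ be a finite sum $\sum_j\phi(f_j)\phi^\dagger(g_j)$ minus its vacuum value,
with the $\tilde f_j$ supported in disjoint ranges of $p^2$. In the limit, Wick's
theorem has no cross terms between different $j$, and it bounds both
$\langle B^\dagger B\rangle$ and $\langle BB^\dagger\rangle$ by
$\sum_j\|f_j\|^2\|g_j\|^2$. The Schwarz inequality applied to
$\langle Q_bB\rangle-\langle BQ_b\rangle$ then gives
\begin{equation}\label{CS}
\Big|\sum_jT_b(f_j,g_j)\Big|^2\le4\,c(b)\,{\cal R}\sum_j\|f_j\|^2\|g_j\|^2 .
\end{equation}
In particular $T_b$, like $G$, extends to a bounded bilinear form on the $L^2$
space with norm $\|\cdot\|$.

We need to select a range of masses without losing Eq.~(\ref{ward}). Following
Dyson \cite{Dyson}, introduce an auxiliary coordinate $w$, and define $f_w$ in
this $L^2$ space by $\tilde f_w(p)=\cos(w\sqrt{p^2})\,\tilde f(p)$. Let $u$ be a
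bounded linear functional that vanishes on test functions supported in the double
cone above. We claim that $u(f_w)=0$ whenever ${\rm supp}f\times\{w\}$ lies in
the five-dimensional double cone
\begin{equation}
V:\qquad|y^0|+\sqrt{|{\bf y}-{\bf c}|^2+w^2}<L .
\end{equation}
Indeed, $u(f_w)=\int d^4y\,U(y,w)f(y)$ defines a distribution $U$ which is smooth
and even in $w$ and solves $(\Box-\partial_w^2)U=0$. Both $U$ and $\partial_wU$
vanish on the slice $w=0$ of $V$. Hence $\theta(w)U$ is also a solution in $V$,
and it vanishes for $w<0$. We now use Holmgren's theorem in the following form
(Theorem 8.6.8 of \cite{Hormander}). Let $V'\subset V$ be open and convex, and
suppose that every characteristic hyperplane meeting $V$ also meets $V'$. Then a
distribution that solves a constant coefficient equation in $V$ and vanishes in
$V'$ vanishes in $V$. Take $V'=V\cap\{w<0\}$. A null hyperplane that meets $V$
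crosses the axis ${\bf y}={\bf c}$, $w=0$ at a time $|y^0|<L$. It is not the
hyperplane $w=0$, so it contains points of $V'$ near this crossing. Thus
$\theta(w)U=0$ in $V$, and the claim follows because $U$ is even and continuous
in $w$.

From now on let $f\ge0$ be a fixed nonzero test function supported in
$|y^0|+|{\bf y}|<1$, and let $g$ be its translate by ${\bf d}=(10,0,0)$. Fix
$b_0$ equal to 1 for $|{\bf x}|\le4$ and to 0 for $|{\bf x}|\ge5$. We show that
\begin{equation}\label{all}
T_{b_0}(f_w,g_{w'})=-G(f_w,g_{w'})\qquad\hbox{for all real }w,w' .
\end{equation}
Choose $L\ge2$ with $w^2,w'^2\le2L-3$. For a unit vector ${\bf e}$ let
${\cal B}_{\bf e}$ be the open ball of radius $L+1$ about
${\bf c}=-(L-2){\bf e}$. It lies in the half space ${\bf x}\cdot{\bf e}<3$. The
corresponding $V$ contains ${\rm supp}f\times\{w\}$, because
$(L-2)^2+w^2\le(L-1)^2$. Suppose that $b=\beta$ on some ${\cal B}_{\bf e}$ and
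$b=\beta'$ on some ${\bf d}+{\cal B}_{{\bf e}'}$. By Eq.~(\ref{ward}) the form
$T_b-(\beta'-\beta)G$ vanishes on the product of the two double cones. Applying
the claim to each argument in turn gives
\begin{equation}\label{balls}
T_b(f_w,g_{w'})=(\beta'-\beta)\,G(f_w,g_{w'}).
\end{equation}
Now take $b_1$ with compact support in $x^1<5$, equal to 1 on $|{\bf x}|\le4$ and
on ${\cal B}_{(1,0,0)}$. It vanishes on ${\bf d}+{\cal B}_{(-1,0,0)}$, where
$x^1>7$, so Eq.~(\ref{all}) holds with $b_1$ in place of $b_0$. The difference
$b_1-b_0$ vanishes within distance 4 of both ${\bf 0}$ and ${\bf d}$. Split it by
a partition of unity into finitely many pieces with supports of diameter less
than 1. Each support lies in ${\bf x}\cdot{\bf e}>3$, with ${\bf e}$ the
direction of any one of its points, and so misses ${\cal B}_{\bf e}$. Likewise it
misses some ${\bf d}+{\cal B}_{{\bf e}'}$. By Eq.~(\ref{balls}) with
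$\beta=\beta'=0$ each piece contributes zero, which proves Eq.~(\ref{all}).

To finish, take any $n$ distinct points of the support of $\Omega$ below 1.
Around them choose real smooth functions $h_j(\rho)$ with disjoint compact
supports below 1 and with $\int h_j^2\,d\Omega=1$. Put
$\tilde f_j=h_j(p^2)\tilde f$ and $\tilde g_j=h_j(p^2)\tilde g$. Since $h_j(m^2)$
is an even test function of $m$, it is an absolutely convergent superposition of
the functions $\cos wm$. Equation (\ref{all}) therefore implies
\begin{equation}
-T_{b_0}(f_j,g_j)=\int d\Omega(\rho)\,h_j(\rho)^2\,G_\rho(f,g)\ge c_1,
\end{equation}
where $c_1=G_{\rho=1}(f,g)>0$. Here we used that $G_\rho$ is positive and
decreasing in $\rho$ at spacelike separation. Also
$\|f_j\|^2=\|g_j\|^2\le c_2$, where $c_2$ is the maximum of
$(2\pi)^{-3}\int d^4p\,\delta(p^2-\rho)|\tilde f|^2$ over $0\le\rho\le1$.
Equation (\ref{CS}) now gives $n^2c_1^2\le4c(b_0){\cal R}\,nc_2^2$. This is
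Eq.~(\ref{bound}), with $C=4c(b_0)c_2^2/c_1^2$.

Only the constant can be improved, since $n$ free scalars with distinct masses
have $R\le n/4$. For a sequence independent of $N$ we also get an exact
criterion: {\it a charged Gaussian scalar can be embedded in a Wightman theory
with a current for its charge if and only if its spectrum is discrete and $n(M)$
is polynomially bounded.} Necessity follows from Eq.~(\ref{bound}) because $R$ is
tempered. For sufficiency take one free field for each mass and add their
currents. The sums converge, because each smeared connected correlator falls
faster than any power of the mass.

We now turn to the electroweak theory. Consider a doublet $H$ with the usual
gauge and Yukawa terms and the Euclidean action
\begin{equation}\label{EW}
S=\int d^4x\left(H^\dagger K(-D^2)H+\frac{1}{2v^2}\,X\,\Sigma(-\partial^2)\,X\right),
\qquad X=H^\dagger H-\frac{v^2}{2}.
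\end{equation}
We take $K(0)=0$, since a constant can be moved into the potential, and normalize
$H$ so that $K'(0)=1$ and $v=246$ GeV. The Goldstone and Higgs propagators are
$1/K$ and
\begin{equation}\label{hprop}
\Delta(z)=\frac{1}{K(z)+\Sigma(z)}=\int\frac{d\sigma(\rho)}{z+\rho},
\end{equation}
and both are assumed to have positive spectral representations. The model of
\cite{ST} has constant $\Sigma$ and
\begin{equation}\label{STK}
K(z)\propto(z+m_0^2)^{2-d}-m_0^{4-2d},
\end{equation}
as does the generalized free field version of \cite{QCH}. The singlet mixing
models of van der Bij and collaborators \cite{vdB,HEIDI} have $K=z$.

A photon background leaves the vacuum value of $H$ undisturbed, and the quadratic
action of the charged component is $H^-K(-D^2)H^+$. At leading order in the gauge
couplings, the Yukawa couplings and $1/v$, our first result thus applies to the
electromagnetic current of the Higgs sector. Higher orders cannot change the sign
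of a nonzero leading term within perturbation theory. Positivity therefore
requires
\begin{equation}\label{canon}
K(z)=z .
\end{equation}
For Eq.~(\ref{STK}), $K(-\rho+i0)$ is negative for $0<\rho<m_0^2$ and has a
nonzero imaginary part above, so that $m_1=0$ and $m_2=m_0$. For every $1<d<2$
there are negative norm states from $\sqrt s=2m_0$ upwards. With the thresholds
considered in \cite{ST} this is below 1 TeV, while the intended cutoff is 10 TeV.
Adding a canonical kinetic term changes neither $m_1$ nor $m_2$. By
Eq.~(\ref{bound}), other couplings or additional matter with bounded $R$ can
accommodate further isolated poles in $1/K$, as in multi-doublet models, but
never a cut.

Next we impose the condition from $WW$ scattering. With $K=z$, the Goldstone
contact term $-\Sigma/v^2$ and the Higgs exchange $\Sigma^2\Delta/v^2$, both at
$z=-s$, add up to
\begin{equation}\label{amp}
{\cal A}(s)=\frac{s}{v^2}\,\big(1+s\,\Delta(-s)\big).
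\end{equation}
By the equivalence theorem, the $W_L^+W_L^+$ amplitude is
${\cal A}(t)+{\cal A}(u)$ up to gauge coupling corrections. At right angles it is
$2{\cal A}(-z)$ with $z=s/2$. As $z\to\infty$, $z\Delta(z)$ increases to
$\int d\sigma$, so the amplitude grows at least linearly unless this weight is 1.
If it is 1, then $-v^2{\cal A}(-z)=\int d\sigma\,\rho z/(z+\rho)$, which
increases to the mean of $\sigma$. The amplitude is therefore bounded if and only
if
\begin{equation}\label{sum}
\int d\sigma(\rho)=1,\qquad\bar\rho=\int\rho\,d\sigma(\rho)<\infty .
\end{equation}
Its supremum is then that of the standard model with $m_H^2=\bar\rho$. The TeV
scale limit of Lee, Quigg and Thacker \cite{LQT} thus bears on the mean, and the
spectrum need not end. Sum rules of this kind are known from models with many
Higgs bosons \cite{LW,EG}.

Conversely, let $\sigma$ be any positive measure that satisfies Eq.~(\ref{sum})
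and has a gap. We realize it by singlet mixing, which is known to produce
arbitrary line shapes \cite{vdB}, and check positivity. Set $K=z$ and
\begin{equation}
\Sigma(z)=\frac1{\Delta(z)}-z=\frac{1}{\Delta(z)}\int\frac{\rho\,d\sigma(\rho)}{z+\rho}.
\end{equation}
This is real and analytic for $z\ge0$ and tends to $\bar\rho$ as $z\to+\infty$.
In the upper half plane
\begin{equation}
{\rm Im}\,\Sigma={\rm Im}\,z\left(\frac{1}{|\Delta|^2}\int\frac{d\sigma}{|z+\rho|^2}-1\right)\ge0
\end{equation}
by the Schwarz inequality. The Nevanlinna representation of such a function, with
a finite limit at $+\infty$, is
\begin{equation}\label{nu}
\Sigma(z)=\bar\rho-\int_0^\infty\frac{d\nu(\rho)}{z+\rho},\qquad\nu\ge0 .
\end{equation}
The first term is an ordinary quartic potential. The second results from
integrating out a neutral Gaussian field $\chi$, with spectral measure $\nu$ and
the local coupling $\chi X/v$.

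Put the gauge fields, $H$ and $\chi$ on a lattice. The ordinary gauge--Higgs
measure is reflection positive on gauge invariant observables \cite{OS}. So is
the Gaussian measure of $\chi$, whose covariance is a positive superposition of
free ones. For a reflection plane midway between two time slices, the coupling
multiplies the product of these measures by a function of the fields on one side
times its mirror image. This preserves reflection positivity. The integral
converges because $\Sigma(z)\ge\Sigma(0)=1/\Delta(0)>0$ for $z\ge0$. The
regularized bosonic theory thus has positive norms at every value of the
couplings. As for the standard model, we make no claim about removing the cutoff
nonperturbatively.

In this model the Higgs field has exactly its standard couplings to gauge bosons
and fermions, and the propagator (\ref{hprop}). Any quantity linear in that
propagator is the $\sigma$ average of its standard model value. The
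Higgs--strahlung cross-section and the $S$ parameter of \cite{CDHH} follow, with
$d\sigma$ given by their weight $v(\rho)^2d\rho/v^2$ placed at squared mass
$2\rho$. There are only three Goldstone bosons, and the proportionality of Yukawa
and gauge couplings that had to be imposed in \cite{CDHH} is automatic. A scaling
law $d\sigma\propto\rho^{d-2}d\rho$ is allowed on any finite range, for any $d$.
For $d\ge1$, Eq.~(\ref{sum}) forbids extending it to infinity.

We can also bound how visible such a continuum is. Let $d\sigma=\sigma'(s)\,ds$
with $\sigma'$ square integrable, and put $\gamma(s)=\sqrt s\,\Gamma_{\rm SM}$,
where $\Gamma_{\rm SM}$ is the width of a standard Higgs of mass $\sqrt s$. In
the usual approximation of resumming only this absorptive part, the weight that
decays to standard model particles in a range $I$ of $s$ is
\begin{equation}\label{vis}
P=\frac1\pi\int_Ids~\frac{\gamma\,|\Delta|^2}{|1-i\gamma\Delta|^2}
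\le2\pi\,\big(\max_I\gamma\big)\int ds~\sigma'(s)^2 ,
\end{equation}
with $\Delta=\Delta(-s-i0)$. The inequality holds because
${\rm Re}(1-i\gamma\Delta)=1+\pi\gamma\sigma'\ge1$, and because
${\rm Re}\,\Delta$ is the Hilbert transform of ${\rm Im}\,\Delta=\pi\sigma'$ and
has the same $L^2$ norm. A standard Higgs has $P\simeq1$. For the example of
\cite{CDHH}, taken uniform in $s$ between 90 and 115 GeV, $\Gamma_{\rm SM}<4$ MeV
gives $P<10^{-3}$ below 120 GeV. The visible decays are thus largely absent even
before backgrounds are considered, as Krasnikov noted for a Breit--Wigner shape
\cite{Krasnikov}. Missing mass searches remain sensitive, and a realistic
$\sigma$ must of course place most of its weight in the observed pole.

\bigskip

We have found the conditions under which a weakly coupled unHiggs mechanism is
unitary. For the actions (\ref{EW}) with a gapped Higgs spectrum, positive norms
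and a bounded $W^+W^+$ amplitude require Eqs.~(\ref{canon}) and (\ref{sum}), and
these conditions suffice in the sense shown above. The spectral functions of
\cite{CDHH} survive, while the noncanonical kinetic term of \cite{ST} does not.

That Gaussian fields with continuous mass lack currents has long been expected;
see \cite{BCM} for a discussion of theories without Noether currents. In
conformal theories such statements follow from the operator product expansion
\cite{EP}, which also yields lower bounds on current two-point functions
\cite{PSV}. Without conformal symmetry, D\"utsch and Rehren \cite{DR} showed that
a stress tensor of bilinear form has infinite fluctuations, and used the
mutual locality of the fields $h(-\Box)\phi$. Fichet, Meg\'\i as and Quir\'os
\cite{FMQ} argued from the canonical stress tensor and the number of species
against a coupling to gravity. Van der Bij and Dilcher \cite{HEIDI} remarked that
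renormalizability forbids gauge charges for their continuum. Equation
(\ref{bound}) assumes no conformal symmetry, no form for the current and no
renormalizability, and it covers interacting theories that only approach a
Gaussian limit. To our knowledge this bound and the negative spectral function
(\ref{spec}), (\ref{sign}) are new.

Our results do not exclude a charged continuum with finite self-interactions,
such as a gauge theory at finite $N$ or a holographic model with bulk gauge
fields \cite{FPV,QCH}. They show that its $e^+e^-$ cross-section must grow
without bound as those interactions are removed. We have not determined the rate
of this growth, or optimized the constant $C$. Both would be needed to turn
Eq.~(\ref{bound}) into a numerical limit on such models.

\end{document}
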